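# Density Perturbations in String Cosmology to All Orders in α′

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maggiore and Sturani argued that scalar metric perturbations behave as $\exp(\gamma H_st)$ during the string phase, with $\gamma$ a root of an unknown equation containing every order in $\alpha'$. We derive this equation and solve it. For the duality invariant all-order action the exponents are $\gamma=0$ and $\gamma=\dot\phi/H_s-1$. The growing mode is a displacement of the time slicing. At any order in $\alpha'$, the long-wavelength curvature perturbation freezes whenever the string phase is a homogeneous attractor. We also solve the long-wavelength equations in closed form on backgrounds of varying curvature, including $\alpha'$-complete bounces. All the corrections enter the infrared scalar and tensor spectra through one quadrature, which cancels in an exact relation between the two.

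## 1. Introduction

In the pre-big-bang scenario [1], primordial inhomogeneities must cross an epoch in which the curvature is of order one in string units. This epoch may be a "string phase", with constant Hubble parameter $H_s$ and constant $\dot\phi=c$ [2], or it may be a bounce. In both cases all powers of $\alpha'$ are equally important.

Maggiore and Sturani [3] studied scalar perturbations in the string phase. They observed that without spatial gradients the equations have constant coefficients in cosmic time, so that the longitudinal gauge potentials behave as $e^{\gamma H_st}$. The equation for $\gamma$ was left undetermined. They proposed that a positive root would amplify small seeds by a large power of the total expansion.

Later work has followed two lines. Inhomogeneous perturbations have been computed with the first $\alpha'$ correction included [4–7]. At that order the curvature perturbation has a conserved mode and a blue spectrum. To all orders, Hohm and Zwiebach classified the action for homogeneous fields [8]. This led to a homogeneous stability analysis of the de Sitter solutions [9] and to regular bounces [10,11]. We know of no solution for inhomogeneous scalar perturbations that includes all orders. The purpose of this paper is to give one at long wavelengths.

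We use several ideas from the literature.

- Long-wavelength modes can be built from homogeneous, anisotropic solutions together with the momentum constraint [12,13].
- The constant mode is Weinberg's adiabatic mode [14]. A shift symmetry was used to generate a second mode in ref. [15], for minimally coupled scalars.
- The growing longitudinal mode of the low-curvature phase was recognized as a gauge effect in ref. [16].

What is new here is the characteristic equation (13) at arbitrary order with its solution (16), the closed formula (21), and the all-order spectra (25), (26).

In sect. 2 we describe the actions and state our assumptions. In sect. 3 we derive the long-wavelength equations and solve them in the string phase. In sect. 4 we treat general backgrounds and compute the spectrum, and in sect. 5 we conclude. The Appendix extends the analysis of the string phase beyond linear order.

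## 2. A short summary of the all-order action

The tree-level action for the metric and the dilaton is
$$S=\frac1{2\lambda_s^2}\int d^4x\sqrt{-g}\,e^{-\phi}\mathcal L .\tag{1}$$
At each order in $\alpha'$, $\mathcal L$ is a parity-even polynomial in the Riemann tensor, $\nabla\phi$ and their covariant derivatives. The antisymmetric tensor vanishes and the internal dimensions are frozen. We omit the factor $1/2\lambda_s^2$ until we normalize the spectrum.

Take $ds^2=N^2dt^2-\sum_ie^{2\beta_i}(dx^i)^2$, with all fields depending on $t$ only, and set $\Phi=\phi-\sum_i\beta_i$. The action becomes $\int L\,dt$, where $L$ is $e^{-\Phi}$ times a function of $N$ and of the time derivatives of $N,\beta_i,\phi$. We consider two cases.

**(A)** The action (1) is truncated at an arbitrary order, in an arbitrary scheme, and is then treated exactly. Duality is not assumed.

**(B)** All orders are kept. Hohm and Zwiebach [8] showed that $O(d,d)$ invariance and local field redefinitions bring $L$, order by order, to the form
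$$L=-Ne^{-\Phi}\left[\dot\Phi^2/N^2+F(\dot\beta_i/N)\right],\qquad F(H_i)=-\sum_iH_i^2+O(\alpha').\tag{2}$$
The redefinitions commute with constant shifts of $\beta_i$ and $\phi$. As in refs. [8–11], we assume that $F$, or its Legendre transform, sums to a smooth function, and that identities valid term by term hold for the sum. We also assume that the resummed equations can be expanded in spatial gradients.

We call $L$ *first order* if, up to a total derivative, it contains no derivatives other than $\dot\beta_i$ and $\dot\phi$. Eq. (2) is first order. So is the Gauss–Bonnet action of refs. [2,3], because $\sqrt{-g}R^2_{\rm GB}\propto\frac d{dt}(\dot a_1\dot a_2\dot a_3/N^3)$ with $a_i=e^{\beta_i}$.

We need one identity. Let $q^A=(N,\beta_i,\phi)$ and write the variation of $L$ as
$$\delta L=\sum_AE_A\,\delta q^A+\frac d{dt}\Theta(\delta q),\qquad \Theta=\sum_i\pi_i\delta\beta_i+\pi_\phi\delta\phi+\dots$$
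The dots contain $\delta N$ and derivatives of the $\delta q^A$. Choosing constant variations gives
$$E_i=L-\dot\pi_i,\qquad E_\phi=-L-\dot\pi_\phi .\tag{3}$$
Hence $p_i=\pi_i+\pi_\phi$ is conserved. Around a solution $\delta L=\dot\Theta$, so the linearization of $E_i$ is a total derivative:
$$\delta E_i=-\dot C_i,\qquad C_i\equiv\delta\pi_i-\Theta(\delta q).\tag{4}$$

Our backgrounds are isotropic, with $N=1$, $\beta_i=\ln a$, $H=\dot a/a$ and $p_i=p$. Permutation symmetry then decouples the isotropic perturbations from the shear perturbations $\delta\beta_i=e_ib(t)$, $\sum_ie_i=0$. Thus
$$C_i=\bar C+e_iJ[b],\tag{5}$$
where $J$ is a linear differential expression, and $\bar C$, $\delta E_N$, $\delta E_\phi$ do not contain $b$. By rotational invariance, $\dot J=0$ is also the equation for gravitational waves at zero wavenumber.

The string phase is a solution with $H=H_s>0$ and $\dot\phi=c\ne0$. As in ref. [3], its existence is assumed. We define
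$$\kappa=3H_s-c,\qquad e^{-\Phi}=e^{\kappa t}.\tag{6}$$

## 3. Evolution of perturbations during the string phase

We first show that $L$ determines the scalar equations as $k\to0$, on any isotropic background. The general scalar perturbation depending on $t$ and $x\equiv x^1$ is contained in
$$ds^2=(1+\nu)^2dt^2-a^2e^{2\delta\beta_1}(dx+\chi\,dt)^2-a^2e^{2\delta\beta_2}\left[(dx^2)^2+(dx^3)^2\right],$$
together with $\delta\phi=\varphi$. We denote the linearized Euler–Lagrange expressions by $\mathcal E_\nu,\mathcal E_1,\mathcal E_2,\mathcal E_\chi,\mathcal E_\varphi$.

These expressions are invariant under spatial diffeomorphisms, $\delta\beta_1\to\delta\beta_1+\partial_x\epsilon$, $\chi\to\chi+\dot\epsilon$. If $U\delta\beta_1+V\chi$ is invariant, with $U,V$ differential operators, then $U\partial_x+V\partial_t=0$. This forces $V=-Y\partial_x$ and $U=Y\partial_t$ for some differential operator $Y$. The equations are therefore local in $\nu,\delta\beta_2,\varphi$ and the shear
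$$w=\tfrac13\left(\delta\dot\beta_1-\delta\dot\beta_2-\partial_x\chi\right).$$

These four variables are even under $x\to-x$, while $\chi$ is odd. Hence $\mathcal E_\chi=\partial_xC$ for some local $C$, and both $C$ and the remaining $\mathcal E$'s contain only even powers of $\partial_x$. Covariance under rescalings of the coordinates shows that the wavenumber enters through $k^2/a^2$.

The Noether identity $\partial_x\mathcal E_1+\partial_t\mathcal E_\chi=0$ gives $\mathcal E_1=-\dot C$. At $k=0$ the $\mathcal E$'s reduce to the linearized homogeneous expressions, so eq. (4) gives $\dot C=\dot C_1$ identically. A linear local expression whose derivative vanishes identically is zero. Therefore $C=C_1$ at $k=0$.

For every $k\ne0$ the momentum constraint requires $C=0$. The scalar equations are thus
$$\delta E_A=0,\qquad C_1=0,\tag{7}$$
up to local terms with positive powers of $k^2/a^2$.

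The system (7) does not depend on the scheme. Let $\tilde q=q+f$, with $f$ containing no undifferentiated $\beta_i$ or $\phi$. Then $E_1-\tilde E_1$ is the time derivative of a combination of the $\tilde E_A$ and their derivatives. By eq. (4), $C_1-\tilde C_1$ vanishes when $\delta\tilde E_A=0$. In case (B) we may therefore evaluate eq. (7) with the Lagrangian (2), without knowing its covariant completion.

The remaining gauge freedom is a time shift $\xi$:
$$\nu\to\nu+\dot\xi,\qquad\delta\beta_2\to\delta\beta_2+H\xi,\qquad\varphi\to\varphi+\dot\phi\,\xi,\qquad w\to w-\frac{k^2}{3a^2}\xi .\tag{8}$$
It leaves invariant the curvature perturbation $\zeta=\delta\beta_2-H\varphi/\dot\phi$. The longitudinal gauge has $w=0$, with potentials $\psi_1=\nu$ and $\psi_2=-\delta\beta_2$. It is reached with $\xi=3a^2w/k^2$, which is singular as $k\to0$.

For this reason $\gamma$ cannot be found by dropping gradients in the longitudinal gauge. The three gradient-free equations in the Appendix of ref. [3] are solved by $(\psi_1,\psi_2,\varphi)=(\dot\xi,-H_s\xi,c\,\xi)$ for an arbitrary function $\xi(t)$. Their determinant vanishes identically.

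We now specialize to the string phase and choose the gauge $\varphi=0$. Since $c\neq0$, the dilaton equation follows from the others by the Noether identity for time shifts. Write
$$\delta\beta_1=\delta\beta+2b,\qquad \delta\beta_2=\zeta=\delta\beta-b,$$
so that $w=\dot b$ and $\theta\equiv\delta\dot\beta=\dot\zeta+w$. A constant $\delta\beta$ drops out of $C_i$, because it contributes $3\pi_i\delta\beta$ to both terms in eq. (4). It also drops out of $\delta E_N$, and a constant $b$ drops out of $J$. With $D=d/dt$ we can then write
$$\delta E_N=e^{\kappa t}(m_{11}\nu+m_{12}\theta),\qquad3\bar C=e^{\kappa t}(m_{21}\nu+m_{22}\theta),\qquad J=e^{\kappa t}\tau\,w ,\tag{9}$$
where $m_{ab}(D)$ and $\tau(D)$ are polynomials with constant coefficients.

Eq. (7) says that $\delta E_N=0$, that $\bar C+2J=0$, and that $\bar C-J$ is constant. Equivalently,
$$\begin{aligned}m_{11}\nu+m_{12}(D\zeta+w)&=0,\\ m_{21}\nu+m_{22}(D\zeta+w)+6\tau w&=0,\\ (D+\kappa)\,\tau w&=0 .\end{aligned}\tag{10}$$
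This system is block triangular. On modes $e^{st}$ its determinant is $s(s+\kappa)\,\tau(s)\det m(s)$.

The polynomials are restricted further because the linearized equations come from an action. Their operator is formally self-adjoint with weight $e^{\kappa t}$, and for this weight $D^\dagger=-D-\kappa$. Set $\tilde s=-s-\kappa$. By eqs. (4) and (9), the operator acts on $(\nu,\delta\beta)$ and on $b$ through
$$K(s)=\begin{pmatrix}m_{11}(s)&s\,m_{12}(s)\\ \tilde s\,m_{21}(s)&s\tilde s\,m_{22}(s)\end{pmatrix}\qquad\text{and}\qquad s\tilde s\,\tau(s).\tag{11}$$
Self-adjointness means $K(s)^T=K(\tilde s)$, and similarly for the shear. Therefore
$$m(s)^T=m(\tilde s),\qquad\tau(s)=\tau(\tilde s).\tag{12}$$
A polynomial invariant under $s\to\tilde s$ is a polynomial in $s(s+\kappa)$. Writing $\tau\det m=P\big(s(s+\kappa)\big)$, we obtain the characteristic equation
$$\boxed{\;s\,(s+\kappa)\,P\big(s(s+\kappa)\big)=0\;}\tag{13}$$
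We assume $P\not\equiv0$. Otherwise even the homogeneous linearized equations would not determine the evolution.

The gradient terms generate no faster growth. A constant-coefficient system with nonzero determinant can be solved for any source equal to a polynomial times an exponential, and the solution has the same form. Each solution of eq. (10) therefore extends to a formal series in $k^2$, whose $n$-th term is a polynomial in $t$ times $e^{(s-2nH_s)t}$.

Eq. (13) has three consequences.

*A stable string phase does not amplify.* For strictly homogeneous perturbations the constraint $C_1=0$ is absent. The variables $\nu,\theta,w$, which measure the departure from the fixed point, then obey
$$m_{11}\nu+m_{12}\theta=0,\qquad(D+\kappa)(m_{21}\nu+m_{22}\theta)=0,\qquad(D+\kappa)\tau w=0 .$$
Their exponents are $-\kappa$ and the zeros of $\tau\det m$. These are precisely the roots of eq. (13) that remain when the first factor $s$ is removed.

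Suppose that the string phase is a linear attractor among Bianchi I cosmologies. Then these roots all have negative real part, and in particular $\kappa>0$. The reflection $s\to\tilde s$ confines the zeros of $\tau\det m$ to the strip
$$-\kappa<{\rm Re}\,s<0 .\tag{14}$$
In every long-wavelength scalar mode, $\zeta$ thus tends to a constant, while $\nu$ and $w$ tend to zero. Conversely, a root with positive real part signals an instability of the homogeneous background itself.

*For the all-order action there are exactly two exponents.* If $L$ is first order, $E_N$ and $\pi_i$ contain only $N$, $\dot\beta_i$ and $\dot\phi$ besides the factor $e^{-\Phi}$. Then $m$, $\tau$ and $P$ are constants, and the roots are $s=0$ and $s=-\kappa$.

For eq. (2), a fixed point with $\kappa\neq0$ satisfies $F_i=0$ and $F=\kappa^2$, where subscripts denote derivatives. Let $F''=3(F_{11}+2F_{12})$. The matrix $m$ is the Hessian of $-(c-3H)^2/N-NF(H/N,H/N,H/N)$ with respect to $(N,H)$:
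$$m=\begin{pmatrix}-2\kappa^2-H_s^2F''&6\kappa+H_sF''\\6\kappa+H_sF''&-18-F''\end{pmatrix},\qquad\tau=F_{12}-F_{11}.$$
Since $\det m=2F''(\kappa-3H_s)^2=2c^2F''$, we find
$$P=-6c^2(F_{11}+2F_{12})(F_{11}-F_{12}).\tag{15}$$
This is nonzero exactly when the critical point of $F$ is nondegenerate. Once $H_s$ and $c$ are given, the whole $\alpha'$ series is only an overall factor in eq. (13).

*The exponent $\gamma$ is determined.* Let $\kappa\neq0$ and $P(0)\ne0$, as holds at any linear attractor. The mode $s=-\kappa$ has $w\ne0$, since otherwise eq. (10) would give $\nu=\zeta=0$. The shift to the longitudinal gauge is then $\xi=3a^2w/k^2\propto e^{(c-H_s)t}$. In eq. (8) it dominates $\nu$ and $\zeta$ by a factor $a^2/k^2$. To leading order in gradients,
$$(\psi_1,\psi_2,\varphi)\propto\left(1-\frac c{H_s},\;1,\;-\frac c{H_s}\right)e^{\gamma H_st},\qquad\boxed{\;\gamma=\frac c{H_s}-1\;}\tag{16}$$
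The mode $s=0$ has $w=O(k^2/a^2)$ and gives $\gamma=0$. Powers of $t$ can accompany it if $-2H_s$ is a root of eq. (13).

These two modes exist at every order in case (A), and they are the only ones in case (B). A change of scheme rescales $c$ and $H_s$ by a common factor, so $\gamma$ is scheme independent. For the first-order values $c\simeq1.40$, $H_s\simeq0.62$ [2,6], eq. (16) gives $\gamma\simeq1.3$.

The growing mode anticipated in ref. [3] is therefore present whenever $c>H_s$. By eq. (8), however, its growing part is a pure time shift. In the same mode, $\zeta$ and the shear of the constant-dilaton surfaces behave as $e^{-\kappa t}$.

## 4. The spectrum of perturbations

To obtain a spectrum we must follow the modes while the curvature varies. On any isotropic background, the equations $\delta E_A=0$ have the following three solutions.

1. A constant $\delta\beta_i=A$ only rescales $L$. It has $C_1=0$.
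2. A constant $\varphi$ also rescales $L$. Here $\delta\pi_1=-\varphi\pi_1$ and $\Theta=\varphi\pi_\phi$, so $C_1=-p\,\varphi$.
3. Let $h(t)$ be a zero-wavenumber gravitational wave normalized by $J[h]=p$. The shear $\delta\beta_i=-Bh\,(2,-1,-1)$ has $C_1=-2Bp$.

For $p\neq0$, neither of the last two satisfies the momentum constraint. Their sum does if $\varphi=-2B$. For every action (1) we thus have the long-wavelength solution
$$\nu=0,\qquad\varphi=-2B,\qquad\delta\beta_2=A+Bh,\qquad w=-B\dot h .\tag{17}$$

For first-order Lagrangians we can compute $h$ and show that there are no other solutions. We use the Hamiltonian form
$$L=e^{-\Phi}\Big[2\sum_iz_i\dot\beta_i-2y\,\dot\Phi-N\mathcal H(z_i,y)\Big].\tag{18}$$
For eq. (2), $\mathcal H=W(z_i)-y^2$ with $W=\sum_iz_i^2+O(\alpha')$. This is the formulation of ref. [11], which stays regular through the bounces found there. The field equations are
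$$\dot\beta_i=\tfrac N2\mathcal H_i,\qquad\dot\Phi=-\tfrac N2\mathcal H_y,\qquad\mathcal H=0,\qquad\dot z_i=\dot\Phi\,z_i,\qquad\dot y=\sum_iz_i\dot\beta_i .\tag{19}$$
The momenta are $\pi_i=2e^{-\Phi}(z_i+y)$ and $\pi_\phi=-2e^{-\Phi}y$. On a background with $z_i=z$, this gives
$$p=2e^{-\Phi}z,\qquad C_1=2e^{-\Phi}\left(\delta z_1+\delta y-z\varphi\right).\tag{20}$$

A solution that starts in the dilaton-driven phase has $p\neq0$, so $z$ never vanishes. Moreover $H$ and $\dot\Phi$ never vanish together, since by eq. (19) the solution would then be static.

Write $\delta z_i=\delta\bar z+e_i\hat z$ with $e=(2,-1,-1)$. The linearization of $\mathcal H=0$ is $3H\delta\bar z=\dot\Phi\,\delta y$. Hence $(\delta\bar z,\delta y)$ is proportional to the nonzero vector $(\dot z,\dot y)=z(\dot\Phi,3H)$, and a smooth time shift sets $\delta\bar z=\delta y=0$.

In this gauge the first two of eqs. (19) give $\delta\dot\beta=H\nu$ and $\delta\dot\Phi=\dot\Phi\nu$. The isotropic parts of the last two give $z\dot\Phi\nu=zH\nu=0$. Therefore $\nu=0$, and $\delta\beta$ and $\varphi$ are constant.

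The traceless parts of eqs. (19) give $\hat z=-Bz$, with $B$ constant, and $\dot b=\mu\hat z$, where
$$\mu=\tfrac12(\mathcal H_{11}-\mathcal H_{12}).$$
Finally, $C_1=0$ gives $\varphi=-2B$. This is eq. (17) with $\dot h=\mu z$. The general long-wavelength solution is therefore
$$\boxed{\;\zeta=A+B\left[\frac{2H}{\dot\phi}+\int^t\mu z\,dt'\right]\;}\tag{21}$$

The variables (17) stay smooth where $H$, $\dot\Phi$ or $\dot\phi$ vanishes. The pole of $\zeta$ at $\dot\phi=0$ reflects only the failure of the dilaton as a clock. The singular evolution equations met in $\alpha'$-regularized bounces [7] are thus avoided, and no junction condition is needed.

As a check, add $g\,e^{-\Phi}\dot\phi^4/N^3$ to the lowest order $L$. Then $\mu=1$ and $z=H+2g\dot\phi^3$. With $u=H-\dot\phi/2$, the constraint is $6u^2=\dot\phi^2/2+3g\dot\phi^4$. Combining its derivative with $\dot z=\dot\Phi z$ gives
$$z+2\frac d{dt}\frac H{\dot\phi}=\frac{6z\,u^2}{\dot\phi^2/2+6g\dot\phi^4}.$$
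Since $z\propto e^\phi/a^3$, this is proportional to $1/(a^3Q^{(s)})$, with $Q^{(s)}$ as in eq. (25) of ref. [5]. It agrees with the result obtained there from the inhomogeneous equations.

We now fix $A$ and $B$ from the vacuum. In the dilaton-driven phase, with $\eta$ the conformal time,
$$\dot\phi=(3+\sqrt3)H,\qquad|\eta|\propto a^{-(1+\sqrt3)},\qquad a^2e^{-\phi}/\lambda_s^2=M^3|\eta| ,$$
and the last relation defines the constant $M$. The quadratic action there is $3M^3\int d\eta\,d^3x\,|\eta|\,[\zeta'^2-(\nabla\zeta)^2]$. Its vacuum modes are the familiar Hankel functions [16]:
$$\zeta_k=\sqrt{\frac\pi{24M^3}}\,H_0^{(1)}(k|\eta|)\;\simeq\;\frac{i}{\sqrt{6\pi M^3}}\left[\ln\frac{k|\eta|e^{\gamma_E}}2-\frac{i\pi}2\right],\qquad k|\eta|\ll1 .\tag{22}$$
Here $\gamma_E$ is Euler's constant. Tensor modes have the same form and, in the standard normalization, 48 times the power.

As $k\to0$ there is an interval in which both $k|\eta|$ and $\lambda_sH$ are small. There $\mu z=H$, and eq. (22) can be matched to eq. (21). Define a scale $k_T(t)$ by
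$$\frac{d\ln k_T}{dt}=(1+\sqrt3)\,\mu z,\qquad k_T|\eta|\to2e^{-\gamma_E}\quad\text{as }t\to-\infty ,\tag{23}$$
and a second scale by
$$\ln k_S=\ln k_T+2(1+\sqrt3)\left(\frac H{\dot\phi}-\frac1{3+\sqrt3}\right).\tag{24}$$
Then $\ln(k/k_T)-i\pi/2$ solves the tensor equation, and $\ln(k/k_S)-i\pi/2$ has the form (21). Both reduce to the bracket in eq. (22) at early times. At any later time with $\dot\phi\neq0$, up to relative corrections that vanish as $k\to0$,
$$\mathcal P_\zeta=\frac{k^3}{12\pi^3M^3}\left[\ln^2\frac k{k_S}+\frac{\pi^2}4\right],\qquad\mathcal P_T=\frac{4k^3}{\pi^3M^3}\left[\ln^2\frac k{k_T}+\frac{\pi^2}4\right].\tag{25}$$
The history of the high-curvature epoch enters only through the quadrature (23). It cancels in the ratio of the two scales:
$$\boxed{\;\ln\frac{k_S}{k_T}=2(1+\sqrt3)\frac H{\dot\phi}-\frac2{\sqrt3}\;}\tag{26}$$

If the background approaches a stable string phase, then $z\propto e^{-\kappa t}$ and the quadrature converges. The spectra (25) tend to finite limits, however long the phase lasts.

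If instead it bounces to the post-big-bang branch $\dot\phi=(3-\sqrt3)H$, eq. (26) gives
$$k_S/k_T=e^{\,2+2/\sqrt3}$$
for every function $W$ that produces such a bounce. Model-independent laws relating the metric and the scalar field across a bounce were found in ref. [17], where one function is left undetermined. For linear perturbations, eq. (23) supplies the model-dependent part, and eq. (26) also holds inside the high-curvature epoch.

As an example, take $W=\sum_i(z_i^2-\alpha'z_i^4/2)$, whose isotropic solution is the bounce of refs. [10,11]. With $t_0^2=\alpha'/6$ one has $z=[3(t^2+t_0^2)]^{-1/2}$ and $\mu=1-3\alpha'z^2$. The quadrature is elementary:
$$\int^t\mu z\,dt'=\frac1{\sqrt3}\left[{\rm arcsinh}\frac t{t_0}-\frac{6t}{\sqrt{t^2+t_0^2}}\right].$$

## 5. Conclusions

The exponent left open in ref. [3] can be found without computing any $\alpha'$ coefficient. It is $\gamma=c/H_s-1$. The mode grows when $c>H_s$, but it cannot amplify seeds. In a stable string phase the long-wavelength curvature perturbation tends to a constant, at every order in $\alpha'$. The Appendix shows, at the level of formal series, that nonlinear and gradient terms produce no growth either.

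On a general background, the time-dependent scalar mode is a constant shift of the dilaton combined with a shear. This gives the closed solution (21) and the relation (26). It also shows that the $k^3$ infrared spectrum, known at lowest and first order [16,5,7], survives the full $\alpha'$ series.

These results hold at tree level and in the gradient expansion. In case (B) they also rest on the resummation assumptions of sect. 2. They do not establish that a given string theory has a string phase or a bounce. Nor do they exclude short-wavelength instabilities such as those found at first order [5,6], which depend on terms that vanish on homogeneous fields.

## Appendix

We construct nonlinear inhomogeneous solutions around the string phase in case (A), to all orders in gradients. The method is the late-time expansion used by Starobinsky for de Sitter space in Einstein gravity [18]. The series are formal, and we make no claim about convergence.

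Assume that $\kappa>0$, that $P(0)\ne0$, and that $\kappa/2H_s$ is not an integer. For $c>0$ the last condition excludes only $c=H_s$.

Choose $\phi=ct$, zero shift, and the spatial metric $g_{ij}=e^{2H_st}\hat g_{ij}$. Divide the field equations by $e^{-\phi}\sqrt{\det g_{ij}}$. This gives a scalar $\mathcal E_N$, a tensor $\mathcal E^i{}_j$ and the momentum constraint $\mathcal E_i$. The dilaton equation follows from these.

They are built from $N$, $K^i{}_j=\frac12g^{ik}\dot g_{kj}$, the spatial curvature, and their time and spatial covariant derivatives. Consider a term with $n$ spatial derivatives, with the curvature counted as two. Counting inverse metrics, it carries an explicit factor $e^{-nH_st}$ in $\mathcal E_N$ and $\mathcal E^i{}_j$, where $n$ is even. In $\mathcal E_i$, where $n$ is odd, it carries $e^{-(n-1)H_st}$.

We look for solutions
$$\hat g_{ij}=\hat g^{(0)}_{ij}(\mathbf x)+\sum_re^{-rt}\hat g^{(r)}_{ij},\qquad N=1+\sum_re^{-rt}N^{(r)},\qquad r=l\kappa+2l'H_s>0 .\tag{A1}$$
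Here $l,l'$ are non-negative integers, and the coefficients are polynomials in $t$ depending on $\mathbf x$. The leading order equations hold for any metric $\hat g^{(0)}$.

We solve $\mathcal E_N=\mathcal E^i{}_j=0$ by induction on $r$. At order $e^{-rt}$ the new coefficients appear only linearly, and only in terms without spatial derivatives. At each point they are acted on by the homogeneous operators (11). The first acts on the lapse and the trace, and the second on each traceless component. All other terms form a source built from lower coefficients. Both determinants are nonzero polynomials, so a solution of the required form exists.

At $r=\kappa$ there is no source, because all smaller exponents are multiples of $2H_s$. We may then insert any solution of the homogeneous linearized equations proportional to $e^{-\kappa t}$. We label it by the symmetric tensor $\Pi^i{}_j(\mathbf x)$ whose eigenvalues are the constants $C_i$. Since $\kappa\ne0$ and $\tau(-\kappa)\det m(-\kappa)=P(0)\ne0$, eq. (9) shows that each symmetric $\Pi$ labels exactly one such solution.

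It remains to impose the momentum constraint. Once $\mathcal E_N=\mathcal E^i{}_j=0$, the spatial Noether identity gives
$$\partial_t\big(e^{\kappa t}\sqrt{\hat g}\;\mathcal E_i\big)=0 .$$
Thus $\mathcal E_i$ vanishes if and only if its $e^{-\kappa t}$ coefficient does.

Since $\kappa$ is not a multiple of $2H_s$, only terms with one spatial derivative contribute to this coefficient. At leading order $N=1$ and $K^i{}_j=H_s\delta^i_j$ are covariantly constant, so the derivative must act on $\Pi$. By covariance the coefficient is
$$c_1\nabla^{(0)}_j\Pi^j{}_i+c_2\,\partial_i\Pi^j{}_j ,$$
with constants $c_1,c_2$. For the plane waves of sect. 3 it equals $\partial_xC_1$, for arbitrary $C_1$ and $C_2=C_3$. Hence $c_1=1$ and $c_2=0$.

We conclude that every three-metric $\hat g^{(0)}$ and every symmetric tensor satisfying
$$\nabla^{(0)}_j\Pi^j{}_i=0\tag{A2}$$
give a formal solution (A1) of all the field equations. Neither has to be small.

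After subtracting the three conditions (A2) and three spatial diffeomorphisms, six free functions remain. This is the number of phase-space variables of the graviton and the dilaton. In all these solutions, every local scalar built from the curvature and the derivatives of $\phi$ tends to its string phase value. The difference is of order $e^{-\min(\kappa,2H_s)t}$, up to powers of $t$.
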